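# Discrete special isothermic nets of arbitrary type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burstall, Hertrich-Jeromin, Rossman and Santos characterized special isothermic nets of types 1 and 2 by their Darboux transforms; for cmc nets their criteria require $H^2+\kappa\ge0$. We give a characterization for every type, by centrally symmetric configurations of Darboux transforms, which includes $H^2+\kappa<0$. We also determine the maximal and the generic type of a finite isothermic net, and the exact size from which its conserved quantity is generically unique.

**MSC 2020.** *53A70*, 53A10, 53A31, 37K35

## 1. Introduction

Discrete surfaces of constant mean curvature $H$ were first singled out among the isothermic nets of [2] by their transformations. In Euclidean space, a Christoffel transform is also a Darboux transform [10]. For horospherical nets in hyperbolic space, a Darboux transform is spherical [9]. Burstall, Hertrich-Jeromin, Rossman and Santos [4] unified these notions, for every ambient curvature $\kappa$, as the case $N=1$ of *special isothermic nets of type $N$*, which are defined by a polynomial conserved quantity of degree $N$.

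Their definition is tied to the earlier ones by theorems that recover the conserved quantity from a configuration of Darboux transforms [4, Lemma 4.10, Thms. 4.11–4.14]. The model statement is that a net with two antipodal Darboux transforms is cmc. These results are restricted to
$$N\le2\qquad\text{and, for }N=1,\qquad H^2+\kappa\ge0 .$$
As explained in [4], the method cannot reach higher types, because it relies on linear independence in $\mathbb R^{4,1}$.

Later work has characterized cmc nets in all space forms by mixed areas and Christoffel duality [1], and has produced nets of every type from Bäcklund transforms of smooth surfaces [8]. For smooth surfaces, Darboux transforms characterize the low types [5] and differential equations characterize all types [6]. We know of no earlier characterization by transformations for arbitrary $N$.

Our main result, Thm. 4.5, removes both restrictions. Suppose that the parameters involved are distinct. Then it says that a normalized conserved quantity of degree $N$ corresponds to a $2N$-dimensional Bianchi cube whose opposite vertices are antipodal. Repeated parameters turn the cube into a box, and non-real parameters occur in conjugate pairs.

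Every such box yields a conserved quantity. In the other direction, the construction may meet singular points, and we remove these by at most $N$ Bäcklund transformations. Examples show that singular points do occur and that, for $N=2$, one pair of antipodal vertices is not enough. Flat ambient spaces are reached through the Calapso transformation. The one case left out is that of a repeated parameter at a pole of the isothermic connection, where the complementary nets of [4] are not defined.

We also answer the existence and uniqueness questions of [4, Sects. 3.3, 5.1]. For nets with $p\times q$ vertices and any prescribed cross ratio factorizing function, Thm. 3.4 gives
$$\text{maximal type}=\Big\lfloor\frac{p+q}3\Big\rfloor-1,\qquad \text{generic type}=\Big\lfloor\frac{p+q-1}5\Big\rfloor .$$
A normalized conserved quantity of degree $N$ is generically unique, up to sign, exactly when $p+q\ge5N+5$. This proves the expectation of [4] that a generic $5\times5$-net is cmc in exactly one way. However, no size forces uniqueness: some non-spherical nets on $\mathbb Z^2$ are minimal in space forms of every curvature $\kappa\le0$ (Thm. 5.3).

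Several of our tools are borrowed. Closed chains of transformations describe finite gap potentials in [14] and discrete elastic curves in [11, 12]. Clifford algebras and rational gauge transformations are standard for isothermic surfaces [3], and repeated parameters are treated in [7]. We factorize gauge transformations by means of Kneser's neighbouring lattices [13]. The dimension count adapts the Wronskian argument of Hermite–Padé approximation.

## 2. Discrete isothermic nets

Points of $S^3$ are null lines in $V=\mathbb R^{4,1}$, and *complex points* are null lines in $V_{\mathbb C}$. Distinct real points are never orthogonal. For points $x\not\perp y$, let $\Gamma^u_{x,y}$ be the isometry that is $u$ on $x$, $1/u$ on $y$, and $1$ on $(x\oplus y)^\perp$.

The domain $M$ is $\mathbb Z^2$ or a grid of $p\times q$ vertices, with $p,q\ge2$. A *labelling* is a nowhere zero real function $a$ on the edges with $a_{ij}=a_{kl}\ne a_{il}=a_{jk}$ on each face $(ijkl)$. A net $f:M\to S^3$ is *isothermic* if every face has four distinct vertices with cross ratio $a_{ij}/a_{il}$. By [4, Lemma 2.5], the cross ratio condition is equivalent to flatness, for all $\lambda$, of the connection
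$$\Gamma_{ij}=\Gamma^{1-\lambda a_{ij}}_{f_i,f_j}.$$
A *complex isothermic net* is a net of complex points, with adjacent points not orthogonal, for which this connection is flat. Nets are real unless stated otherwise.

**Def. 2.1.** Two complex isothermic nets $f,\hat f$ with the same labelling are *Darboux transforms* of each other, with parameter $\mu\in\mathbb C\setminus\{0\}$, if $f_i\not\perp\hat f_i$ for all $i$ and
$$\Gamma^{1-\lambda/\mu}_{f_i,\hat f_i}\,\hat\Gamma_{ij}=\Gamma_{ij}\,\Gamma^{1-\lambda/\mu}_{f_j,\hat f_j}\tag{2.1}$$
on all edges.

For real data with $\mu a_{ij}\neq1$, this is the notion of [4, Def. 4.1, Lemma 4.2]: the net $\hat f$ is parallel at $\lambda=\mu$, or equivalently $[f_i;f_j;\hat f_j;\hat f_i]=\mu a_{ij}$.

A *polynomial conserved quantity* is a map $P:M\to V[\lambda]$ with $P_i=\Gamma_{ij}P_j$. Its constant term and $|P|^2$ do not depend on the vertex, and its top coefficient $Z$ is orthogonal to $f$ [4, Lemma 3.5, Cors. 3.8, 3.9]. It is *normalized* if $|Z|^2=1$. If normalized conserved quantities exist, then $f$ is *special isothermic*, and their least degree is its *type*. A real Darboux transform with $P(\mu)\perp\hat f$ is a *Bäcklund transform*.

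### 2.1. Weights

Given a point $x$, choose null vectors $F\in x$ and $F'$ with $\langle F,F'\rangle=1$. Write a rational vector as $X=\xi F+X^\circ+\eta F'$ with $X^\circ\perp F,F'$. Its *weight* is
$$w_x(X):=\max\{\deg\xi-\tfrac12,\ \deg X^\circ,\ \deg\eta+\tfrac12\},$$
where $\deg$ is the pole order at $\lambda=\infty$. The weight equals $\max\{\deg X-\frac12,\deg(X\bmod x),\deg\langle X,F\rangle+\frac12\}$, so it does not depend on $F'$. Taking $F'\in y$ gives:

**Lemma 2.2.** *If $x\not\perp y$ and $\deg u=1$, then $w_x(\Gamma^u_{x,y}X)=w_y(X)$.*

Let $W$ be the 5-dimensional $\mathbb C(\lambda)$-space of rational parallel sections of $\Gamma$. By the lemma, $w(X):=w_{f_i}(X_i)$ does not depend on $i$. For $\varphi\in\mathbb C(\lambda)$ we have
$$w(\varphi X)=\deg\varphi+w(X),\quad w(X+Y)\le\max\{w(X),w(Y)\},\quad \deg\langle X,Y\rangle\le w(X)+w(Y).\tag{2.2}$$
Moreover,
$$\dim\ \{w\le\sigma\}/\{w\le\sigma-\tfrac12\}=\begin{cases}3&\text{for }\sigma\in\mathbb Z,\\2&\text{for }\sigma\in\frac12+\mathbb Z.\end{cases}\tag{2.3}$$
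A conserved quantity has degree at most $N$ if and only if its weight is at most $N$. It is a non-zero constant multiple of a normalized one of degree $N$ if and only if its weight equals $N$.

### 2.2. Lattices and their neighbours

Let $L_i:=\{X\in W\mid X_i\text{ is polynomial}\}$. For $\mu\ne0$, put $t=\lambda-\mu$ and let $\mathcal O_\mu$ be the ring of rational functions regular at $\mu$. A free $\mathbb C[\lambda]$-module $L\subset W$ of rank 5 is determined by its localizations, and finitely many of these can be changed independently.

Suppose that $\mathcal O_\mu L$ is isometric to $V\otimes\mathcal O_\mu$, and let $\ell$ be a null line in $L/tL$. Choose null vectors $E,E'\in\mathcal O_\mu L$ with $\langle E,E'\rangle=1$ and $E(\mu)\in\ell$. Let $L^\circ$ be their orthogonal complement in $\mathcal O_\mu L$. The *$\mu$-neighbour* $\hat L$ of $L$ along $\ell$ agrees with $L$ away from $\mu$ and has
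$$\mathcal O_\mu\hat L=\mathcal O_\mu t^{-1}E\oplus L^\circ\oplus\mathcal O_\mu tE'=\{X\in\mathcal O_\mu L\mid X(\mu)\perp\ell\}+\mathcal O_\mu t^{-1}E.\tag{2.4}$$
This depends only on $\ell$, because $X(\mu)\perp\ell$ whenever $E+tX$ is also null. The neighbour relation is symmetric, and $L\cap\hat L$ has codimension 1 in both modules.

**Def. 2.3.** A *lattice* is a module obtained from some $L_i$ by finitely many neighbour steps. Its *defect* is
$$h(L):=\dim\{X\in L\mid w(X)\le-1\}.$$
A *frame* of $L$ at a complex point $x$ is an isometry $\phi:W\to V_{\mathbb C}(\lambda)$ with $\phi L=V_{\mathbb C}[\lambda]$, with $w_x\circ\phi=w$, and with $(\phi X)(0)=X(0)$ for $X\in L$.

For example, $X\mapsto X_i$ is a frame of $L_i$ at $f_i$. A lattice with a frame has defect 0, and the defects of neighbours differ by at most 1.

**Lemma 2.4.**

(i) *A lattice has at most one frame $(\phi,x)$.*

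(ii) *Let $L$ have the frame $(\phi,x)$, let $\hat L$ be its $\mu$-neighbour along $\ell$, and put $y=\phi(\ell)$. Then $h(\hat L)=0$ if and only if $y\not\perp x$. In that case $\Gamma^{1-\lambda/\mu}_{y,x}\phi$ is a frame of $\hat L$ at $y$.*

*Proof.* (i) The polynomial vectors with $w_x\le0$ are the constants in $x^\perp$. Given a second frame $(\phi',x')$, the isometry $g=\phi'\phi^{-1}$ therefore maps $x^\perp$ to constants in $x'^\perp$. Since $g(0)=1$, it fixes $x^\perp$ pointwise, and $x=x'$. An isometry that fixes the degenerate hyperplane $x^\perp$ pointwise is the identity.

(ii) If $y\not\perp x$, use (2.4) with constant vectors $\phi E\in y$ and $\phi E'\in x$, together with Lemma 2.2. If $y\perp x$ and $Y$ spans $y$, then $\phi^{-1}(Y/t)\in\hat L$ has weight at most $-1$. ◁

In particular, $L_j$ is the $1/a_{ij}$-neighbour of $L_i$ along $f_j$. Our next lemma will remove singularities.

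**Lemma 2.5.** *For every lattice $L$ and every $\mu\ne0$ there is a non-zero null vector $X(\mu)\in L/tL$ with the following property: the $\mu$-neighbour $\hat L$ along any $\ell\not\perp X(\mu)$ has $h(\hat L)\le\max\{0,h(L)-1\}$.*

*Proof.* For large $k$, the elements of $L$ of weight at most $k-\frac12$ form a space of dimension $5k+1$. Indeed, this holds for $L_i$ and is inherited by neighbours. By (2.3), lowering $k$ by one lowers the dimension by at most 5. Hence a non-zero $X\in L$ of least weight has $w(X)<0$. It is null by (2.2). Also $X(\mu)\ne0$, since otherwise $X/t\in L$.

Let $X'\in\hat L$ have weight at most $-1$. Then $tX'\in L$, and its value at $\mu$ lies in $\ell$. The polynomial $\langle tX',X\rangle$ has negative degree, so it vanishes. As $\ell\not\perp X(\mu)$, the value of $tX'$ at $\mu$ is zero, so $X'\in L$. Finally, $X\notin\hat L$, and $w(X)\le-1$ if $h(L)>0$. ◁

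## 3. Polynomial conserved quantities

Write $\mathcal P$ for the $\mathbb R[\lambda]$-module of polynomial conserved quantities, and $\mathcal P_\sigma$ for the subspace of weight at most $\sigma$.

### 3.1. Conserved quantities along a path

Fix non-zero real labels $a_1,\dots,a_n$, not necessarily distinct. Put $\mu_k=1/a_k$ and $u_k=1-\lambda a_k$. Along a path $x_0,\dots,x_n$ in $S^3$ with $x_k\ne x_{k-1}$, transport vectors by $X_k=\Gamma^{u_k}_{x_k,x_{k-1}}X_{k-1}$. If $X_{k-1}$ is polynomial, then
$$X_k\text{ is polynomial}\iff X_{k-1}(\mu_k)\perp x_k.\tag{3.1}$$
We identify the conserved quantities of the path with their values at $x_0$. The polynomial vectors of weight at most $\sigma$ form a space of dimension $d_\sigma$, where $d_N=5N+4$ and $d_{N-1/2}=5N+1$ for $N\ge0$. Hence
$$\dim\mathcal P_\sigma\ge d_\sigma-n.\tag{3.2}$$

We shall prescribe some conserved quantities. Fix $x_0$ and $S^1,\dots,S^r\in V[\lambda]$, with $0\le r\le2$, whose Gram matrix is positive definite at every $\mu_k$. Let $\mathcal S$ be the module of polynomial vectors in their $\mathbb R(\lambda)$-span. Call a path *adapted* if the $S^\alpha$ stay polynomial along it. Then $\mathcal S\subset\mathcal P$, because the coefficients of an element of $\mathcal S$ with respect to the $S^\alpha$ are regular at each $\mu_k$.

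By (3.1), each new point $x_k$ of an adapted path ranges over a sphere of dimension $3-r$, with at most one point removed. So the adapted paths form a connected analytic manifold. "Generic" will mean "in an open dense subset".

**Lemma 3.1.** *Let $\sigma\ge-\frac12$ and $\sigma\ge w(S^\alpha)$ for all $\alpha$. Then a generic adapted path has*
$$\dim\mathcal P_\sigma=\max\{\dim\mathcal S_\sigma,\ d_\sigma-n\}.$$

*Proof.* The inequality $\ge$ always holds. The space $\mathcal P_\sigma$ is defined by linear equations that depend analytically on the path, so it suffices to find one path with equality.

*Step 1: paths from null curves.* Let $Y$ consist of one real analytic germ at each point of the set $\{\mu_1,\dots,\mu_n\}$. We require each germ to be nowhere zero, null, and orthogonal to the $S^\alpha$. Put $Y_0=Y$ and
$$x_k:=\mathbb RY_{k-1}(\mu_k),\qquad Y_k:=u_k^{-1}\,\Gamma^{u_k}_{x_k,x_{k-1}}Y_{k-1}.$$
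Assume for the moment that $x_k\ne x_{k-1}$. At $\mu_k$, the $x_k$-component of $Y_{k-1}$ is non-zero, and the component orthogonal to $x_{k-1}\oplus x_k$ vanishes. Since $Y_{k-1}$ is null, its $x_{k-1}$-component vanishes to second order. Thus $Y_k$ is again analytic and nowhere zero.

We have $\langle X_k,Y_k\rangle=\langle X_{k-1},Y_{k-1}\rangle/u_k$. So, by (3.1), a polynomial vector $X$ satisfies
$$X\in\mathcal P\iff u_1\cdots u_n\text{ divides }\langle X,Y\rangle.\tag{3.3}$$
In particular, the path is adapted.

The assumption $x_k\neq x_{k-1}$ can be arranged by an arbitrarily small change of $Y$. At the first $k$ where it fails, move $Y_{k-1}(\mu_k)$ by applying a small constant rotation in an analytic orthonormal frame of $\{S^\alpha_{k-1}\}^\perp$. Then solve backwards by $Y_{j-1}=u_j\Gamma^{u_j}_{x_{j-1},x_j}Y_j$. This matrix is polynomial, and at $\mu_j$ its image is $x_j$. So $x_1,\dots,x_{k-1}$ are unchanged, and any given finite jet of $Y$ changes only slightly.

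Such a change cannot lower the rank of the conditions (3.3). It remains to find $Y$ for which this rank is as large as possible.

*Step 2: choice of $Y$.* We choose the germs one at a time. Let $U\supset\mathcal S_\sigma$ be the space of polynomial vectors of weight at most $\sigma$ that satisfy the conditions at the points already treated. Put $d=\dim U/\mathcal S_\sigma$. Let $\mu$ be the next point, occurring $m$ times among the $\mu_k$, and let $t=\lambda-\mu$. We must impose $\min\{m,d\}$ independent conditions on $U$.

Near $\mu$, identify $\{S^\alpha\}^\perp$ with $\mathbb R^{4-r,1}$ by an analytic orthonormal frame. Let $X^\perp$ be the projection of $X$ to this space. The germs $X^\perp$, for $X\in U$, form a $d$-dimensional space $U'$.

If $X^\perp$ vanishes at $\mu$, then $X(\mu)=\sum c_\alpha S^\alpha(\mu)$, and $(X-\sum c_\alpha S^\alpha)/t\in U$. Hence $X^\perp/t\in U'$. Choose a basis $X_1^\perp,\dots,X_d^\perp$ of $U'$ with linearly independent lowest order terms $t^{k_j}v_j$. These terms span the space generated by all lowest order terms of $U'$. By the division property just shown, that space is invariant under $d/dt$, hence under translations of $t$.

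For $r=2,1,0$ respectively, let $C(s)$ be the null curve
$$(1,\cos s,\sin s),\qquad(\cosh s,\sinh s,\cos s,\sin s),\qquad(\sqrt2\cosh s,\sqrt2\sinh s,\cos s,\sin s,1).$$
Its components are linearly independent over $\mathbb R[s]$. So the analytic functions $\langle s^{k_j}v_j,C(s)\rangle$ are linearly independent, and their Wronskian is non-zero at some $s=c$. By translation invariance, the functions
$$\langle s^{k_j}v_j,C(c+s)\rangle=\lim_{\varepsilon\to0}\varepsilon^{-k_j}\langle X_j^\perp(\mu+\varepsilon s),C(c+s)\rangle$$
have non-zero Wronskian at $s=0$. The limit holds with all derivatives.

Take $Y=C(c+t/\varepsilon)$ with $\varepsilon$ small. Then the functions $\langle X_j^\perp,Y\rangle$ have non-zero Wronskian at $\mu$. Vanishing to order $m$ therefore imposes $\min\{m,d\}$ independent conditions. ◁

The *boundary path* of a $p\times q$-net runs along the bottom row and then up the last column. It has $n=p+q-2$ edges.

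**Lemma 3.2.** *For any labelling, a generic adapted path is the boundary path of a unique isothermic net. A net and its boundary path have the same conserved quantities.*

*Proof.* Each row is a Darboux transform of the preceding one, so it is determined by one of its points through parallel transport. The new faces have distinct vertices provided that corresponding points of the two rows differ. This excludes at most $p$ positions of the new point.

Next, let a parallel section be polynomial at the vertices $i,j,k$ of a face. Its value $\Gamma_{li}P_i=\Gamma_{lk}P_k$ at the fourth vertex can have a pole only at a point equal to both $1/a_{il}$ and $1/a_{kl}$. These numbers differ. So polynomiality spreads from the path to the whole grid. ◁

**Cor. 3.3.** *Given a labelling of $\mathbb Z^2$, suppose that the Gram matrix of the $S^\alpha$ is positive definite at every $1/a_{ij}$. Then there are isothermic nets on $\mathbb Z^2$ with $\mathcal P=\mathcal S$.*

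*Proof.* The infinite adapted paths along a half row form a completely metrizable space, and the truncation maps are open. By Lemma 3.1 and Baire's theorem, a dense set of these paths has $\mathcal P_\sigma=\mathcal S_\sigma$ for all $\sigma$. Extend one of them to an adapted row. Then add rows as in Lemma 3.2. Each new point is chosen on a sphere of dimension $3-r\ge1$ and must avoid only countably many positions. ◁

### 3.2. The type of a finite net

From now on, $F\in x_0$ and $F'$ are null with $\langle F,F'\rangle=1$, and $e_1,e_2$ are orthonormal vectors orthogonal to both.

**Thm. 3.4.** *Fix any labelling of the $p\times q$-grid.*

(i) *Every isothermic net is special isothermic of type at most $\lfloor(p+q)/3\rfloor-1$, and this bound is attained.*

(ii) *A generic net has type $N=\lfloor(p+q-1)/5\rfloor$, and $\dim\mathcal P_N=5N+6-p-q$.*

(iii) *Prescribe at $x_0$ a polynomial vector $P$ of weight $N\in\mathbb Z$, without complex zeros, with unit top coefficient and with all $|P(1/a_{ij})|^2>0$. If $p+q\ge5N+5$, then a generic net with conserved quantity $P$ has type $N$, and $\pm P$ are its only normalized conserved quantities of degree $N$. If $p+q<5N+5$, then this uniqueness fails for every net with conserved quantity $P$.*

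By (3.1), the weak inequality $|P(1/a_{ij})|^2\ge0$ holds for every conserved quantity.

*Proof.* (ii) Apply Lemmas 3.1 and 3.2 with $r=0$. For integers $k\ge0$ we obtain
$$\dim\mathcal P_k=\max\{0,5k+4-n\},\qquad\dim\mathcal P_{k-1/2}=\max\{0,5k+1-n\}.$$
These dimensions first differ at $k=\lfloor(n+1)/5\rfloor$.

(iii) Take $r=1$ and $S^1=P$, so that $\mathcal S=\mathbb R[\lambda]P$. Generically $\dim\mathcal P_N=\max\{1,5N+4-n\}$, which equals 1 for $p+q\ge5N+5$. For smaller grids, (3.2) gives $\dim\mathcal P_N\ge2$ for every net, and all elements of $\mathcal P_N$ near $P$ can be normalized.

(i) Put $T=\lfloor(p+q)/3\rfloor-1$, so that $3T+1\le n\le3T+3$. A conserved quantity of weight $-\frac12$ would be a constant vector in every $f_i$, so there is none. If no integer weight up to $T$ occurred, then (2.3) would give $\dim\mathcal P_T\le2T$. But (3.2) gives $\dim\mathcal P_T\ge2T+1$. This proves the bound.

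For $T\le1$ the bound is attained by (ii). For $T\ge2$ take
$$S^1=\lambda F+c\,e_1,\qquad S^2=F'+c\,e_2,\qquad c^2>\max|\mu_k|.$$
The Gram matrix $\begin{pmatrix}c^2&\lambda\\ \lambda&c^2\end{pmatrix}$ is positive definite at each $\mu_k$. The module $\mathcal S$ is generated by $S^1$ and $S^2$, and
$$w(\varphi S^1+\psi S^2)=\max\{\deg\varphi,\deg\psi\}+\tfrac12 .$$
So $\mathcal S$ has no element of integer weight, and $\dim\mathcal S_{T-1}=2T-2\ge d_{T-1}-n$. By Lemma 3.1, a generic adapted net has $\mathcal P_{T-1}=\mathcal S_{T-1}$. Its type is therefore $T$. ◁

## 4. The Darboux transformation

### 4.1. Darboux transforms of special isothermic nets

By [4, Thm. 4.3], a Darboux transform of a net of type $N$ has type at most $N+1$, and a Bäcklund transform has type at most $N$. Cor. 3.3 supplies nets of every type for which the type of the transform can be given exactly. The second case below is that of [4, Lemma 4.10].

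**Thm. 4.1.** *Suppose that $\mathcal P=\mathbb R[\lambda]P$, with $P$ normalized of degree $N$. Let $\hat f$ be a real Darboux transform with $\mu a_{ij}\neq1$ on all edges. Then the type of $\hat f$ is*

(i) *$N+1$ if $P(\mu)\not\perp\hat f$;*

(ii) *$N-1$ if $P(\mu)\in\hat f$ and $\mu$ is a multiple root of $|P|^2$;*

(iii) *$N$ otherwise.*

*Proof.* Identify the parallel sections of the two nets by (2.1). This preserves weights, and $\hat L_i$ becomes the $\mu$-neighbour of $L_i$ along $\hat f$. Hence $t\mathcal P\subset\hat{\mathcal P}\subset t^{-1}\mathcal P$, so $\hat{\mathcal P}$ is generated by $tP$, $P$ or $P/t$.

Write $P=\xi E+P^\circ+\eta E'$ as in (2.4). Then $P\in\hat{\mathcal P}$ if and only if $t\mid\eta$. Similarly, $P/t\in\hat{\mathcal P}$ if and only if $t\mid P^\circ$ and $t^2\mid\eta$. Since $P(\mu)\neq0$ and $|P|^2=2\xi\eta+|P^\circ|^2$, these are the stated conditions. ◁

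Some hypothesis on $\mathcal P$ is needed here. By Thm. 3.4, a finite net of maximal type has no Darboux transform of larger type.

### 4.2. Chains of Darboux transforms

Fix $Q\in V$ with $|Q|^2\ne0$, and let $R$ be the reflection in $Q^\perp$. It induces the antipodal map of the space form given by $Q$.

We use the Clifford algebra of $V_{\mathbb C}$, with $XY+YX=2\langle X,Y\rangle$. Its reversion is written $G\mapsto\tilde G$, and its central volume element is $\omega$. For points $x\not\perp y$ spanned by $X,Y$, put
$$\gamma^u_{x,y}:=\frac{u\,XY+YX}{2\langle X,Y\rangle}=1+(u-1)\frac{XY}{2\langle X,Y\rangle}.$$
Then $\tilde\gamma^u_{x,y}=\gamma^u_{y,x}$ and $\gamma\tilde\gamma=u$, and conjugation by $\gamma^u_{x,y}$ acts on vectors as $\Gamma^u_{x,y}$.

An identity such as (2.1) remains true with $\gamma$ in place of $\Gamma$. Indeed, the two sides are even and induce the same isometry, so they differ by a scalar. They have the same norm and both equal 1 at $\lambda=0$, so the scalar is 1.

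Let $f=f^0,f^1,\dots,f^{2N}=Rf$ be successive complex Darboux transforms, with parameters $\mu_1,\dots,\mu_{2N}$. Define
$$G:=\gamma^{1-\lambda/\mu_1}_{f^0,f^1}\cdots\gamma^{1-\lambda/\mu_{2N}}_{f^{2N-1},f^{2N}}\;Q.\tag{4.1}$$

**Thm. 4.2.** *If $Rf$ arises from $f$ by $2N$ successive Darboux transformations, then $f$ has a polynomial conserved quantity of degree at most $N$ with constant term $Q$. If moreover $\tilde G=G$, then $G$ itself is a complex conserved quantity of this kind, and*
$$|G|^2=|Q|^2\prod_k(1-\lambda/\mu_k).$$

*Proof.* The Clifford form of (2.1) lets us move $\gamma_{ij}$ through the factors of (4.1). Conjugation by $Q$ turns the $\gamma_{ij}$ of $Rf$ into that of $f$. Hence $G_i=\gamma_{ij}G_j\gamma_{ij}^{-1}$, and every homogeneous part of $G$ is parallel.

The product of two consecutive factors $\gamma$ in (4.1) has degree at most 1, since its $\lambda^2$-coefficient contains the square of a null vector. So $\deg G\le N$, and $G(0)=Q$. The real part of the vector part of $G$ is the required conserved quantity.

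If $\tilde G=G$, then the odd element $G$ has no part of grade 3. Thus $G=P+s\omega$, with a vector $P$ and a scalar $s$. Since $G^2=G\tilde G=|Q|^2\prod(1-\lambda/\mu_k)$ is scalar, we have $sP=0$. As $P(0)=Q\neq0$, it follows that $s=0$. ◁

One would like to conclude that $f$ has type at most $N$. This is false.

**Lemma 4.3.** *There is an isothermic net $f$ on $\mathbb Z^2$ which has no normalized conserved quantity, although $Rf$ arises from $f$ by four real Darboux transformations.*

*Proof.* Let $|Q|^2=-1$. Let $J$ be skew with $JQ=0$ and with eigenvalues $\pm i\tan\frac\pi8$, $\pm i\tan\frac{3\pi}8$ on $Q^\perp$. The commuting rotations $A_c=(1+cJ)(1-cJ)^{-1}$ satisfy $A_1^4=-R$ and
$$A_cA_d-1=2(c+d)K,\qquad A_c-A_d=2(c-d)K,\qquad K=J(1-cJ)^{-1}(1-dJ)^{-1}.$$
Choose a null vector $F_0$ with $\langle F_0,Q\rangle=-1$ and with a non-zero component in each eigenline of $J$.

The vectors $A_2^mA_3^nA_1^kF_0$ form a net on $\mathbb Z^3$ whose faces have distinct vertices and parallel diagonals. By [4, Sect. 2.1], the labels $a_{ij}=\langle F_i,F_j\rangle$ factorize its cross ratios. Thus the layer $k=0$ is an isothermic net $f$, and the layers $k=0,\dots,4$ form a Darboux chain from $f$ to $Rf$.

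For this lift, the equation for a conserved quantity is [4, Lemma 3.7]
$$P_j-P_i=\lambda(\rho_jF_i-\rho_iF_j),\qquad\rho=\langle P,F\rangle.$$
It has the solution $P^*=\lambda F+Q$, of weight $\frac12$, with $|P^*|^2\neq0$. We claim that all solutions are rational multiples of $P^*$, so that none has integer weight.

Suppose not. Then some $\mathcal P_N\cap(P^*)^\perp$ is non-zero. This space is invariant under the shift $(\tau P)_{(m,n)}=A_2^{-1}P_{(m+1,n)}$. Take a complex eigenvector, $\tau P=zP$. After dividing by a power of $\lambda$, we may assume $P(0)\ne0$. Since $P(0)$ is constant, $1/z$ is an eigenvalue of $A_2$. On the first edge the equation becomes
$$(zA_2-1)P_0=\lambda\rho_0(z-A_2)F_0 .$$
No eigenline of $A_2$ is orthogonal to $F_0$, so $\rho_0\ne0$. Taking components in the eigenline for $1/z$ gives $z=1/z$. As $-1$ is not an eigenvalue, $z=1$. Then $P_0+\lambda\rho_0F_0$ is a multiple of $Q$, whence $P=-\rho_0P^*$. This contradicts $P\perp P^*$. ◁

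### 4.3. Antipodal Bianchi boxes

The correct condition involves all intermediate nets. Let $\chi$ be a monic real polynomial of degree $2N$ with $\chi(0)\ne0$.

**Def. 4.4.** A *Bianchi box* for $\chi$ is a family of complex isothermic nets $f^{[\delta]}$, indexed by the monic divisors $\delta\in\mathbb C[\lambda]$ of $\chi$, with the following properties wherever the indices are defined:

(i) $f^{[(\lambda-\mu)\delta]}$ is a Darboux transform of $f^{[\delta]}$ with parameter $\mu$;

(ii) two steps with different parameters form a Bianchi quadrilateral, that is, the product of their gauge transformations $\Gamma^{1-\lambda/\mu}$ is the same along both routes;

(iii) $f^{[\bar\delta]}$ is the complex conjugate of $f^{[\delta]}$.

Its *corner* is the real net $f^{[1]}$. The box is *antipodal* if $f^{[\chi/\delta]}=Rf^{[\delta]}$ for all $\delta$.

For real nets, (ii) is the usual permutability [4, Thm. 4.6, Lemma 2.6].

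Conversely, let $P$ be a normalized conserved quantity of degree $N$, with $P(0)\in\mathbb RQ$ and $|P|^2=\chi$. Assume that $P$ *has no zeros*, that is, $P_i(\mu)\neq0$ for all $i\in M$ and $\mu\in\mathbb C$. By (2.2), the reflection
$$R_PX=X-2\langle X,P\rangle P/\chi$$
of $W$ preserves weights. It equals $R$ at $\lambda=0$, and it preserves each $L_i$ away from the roots of $\chi$.

Let $\mu$ be a root of multiplicity $m$. Choose a null vector $E'\in\mathcal O_\mu L_i$ with $\langle P,E'\rangle=1$, and put $E=P-\frac\chi2E'$. Then $E$ is null, $\langle E,E'\rangle=1$, and $R_PE=-\frac\chi2E'$. So the successive neighbours
$$\Lambda_k:=\mathcal O_\mu t^{-k}E\oplus L^\circ\oplus\mathcal O_\mu t^kE',\qquad0\le k\le m,$$
satisfy $\Lambda_0=\mathcal O_\mu L_i$ and $R_P\Lambda_k=\Lambda_{m-k}$.

These modules can be chosen consistently over $M$. For $m=1$ there is no choice, since $\Lambda_1=R_P\Lambda_0$. For $m>1$ we claim that $\mu\ne1/a_{ij}$. Otherwise the real null vector $P_i(\mu)$ would span $f_j$, by (3.1). Then $\mathcal O_\mu L_j=\Lambda_1$, and $P\in t\Lambda_1$ would vanish at $j$. Hence $\mathcal O_\mu L_i$ is independent of $i$, and we use the same $E'$ at all vertices. We take $E'$ real at real roots, and conjugate at conjugate roots.

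Let $L_i^\delta$ be the lattice obtained from $L_i$ by substituting $\Lambda_k$ at each root of $\delta$ of multiplicity $k$. Then
$$R_PL_i^\delta=L_i^{\chi/\delta},\qquad\overline{L_i^\delta}=L_i^{\bar\delta}.\tag{4.2}$$
Also, $L_i^\delta$ and $L_j^\delta$ are $1/a_{ij}$-neighbours on each edge. Indeed, they agree away from $1/a_{ij}$, and at that point they are either $L_i,L_j$ or the images of these under $R_P$.

We call $(f,P)$ *regular* if all $L_i^\delta$ have defect 0. By Lemma 2.4, this says that the successive transforms never produce a point orthogonal to its predecessor.

**Thm. 4.5 (Characterization of special isothermic nets).**

(i) *The corner $f$ of an antipodal Bianchi box for $\chi$ is special isothermic of type at most $N$. It has a normalized conserved quantity $P$ of degree $N$ with $P(0)\in\mathbb RQ$ and $|P|^2=\chi$.*

(ii) *Conversely, let $f$ have such a conserved quantity $P$, without zeros. If $(f,P)$ is regular, then $f$ is the corner of an antipodal Bianchi box for $\chi$. The nets adjacent to $f$ in this box are the complementary nets $\mathbb CP(\mu)$, where $\chi(\mu)=0$.*

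(iii) *If $(f,P)$ is not regular, then it becomes regular after at most $N$ real Bäcklund transformations, which preserve $P(0)$ and $\chi$. Moreover, $f$ is a pointwise limit of regular iterated Bäcklund transforms.*

*Proof.* (i) Form $G$ as in (4.1) along a maximal chain of divisors $1=\delta_0,\dots,\delta_{2N}=\chi$. By Def. 4.4 (ii), $G$ does not depend on the chain. Comparing with the conjugate chain shows that $G$ is real.

Now reverse the product and move $Q$ back to the right. This replaces each $f^{[\delta]}$ by $Rf^{[\delta]}=f^{[\chi/\delta]}$. So $\tilde G$ is the product along the chain $\chi/\delta_{2N},\dots,\chi/\delta_0$, and $\tilde G=G$.

By Thm. 4.2, $G$ is a real conserved quantity of degree at most $N$, and $|G|^2$ is a non-zero multiple of $\chi$. Its $\lambda^N$-coefficient is therefore not null. Being orthogonal to $f$, it is spacelike, and we rescale.

(ii) By Lemma 2.4 and induction on $\deg\delta$, each $L_i^\delta$ has a unique frame $\phi_i^\delta$, at a point that we call $f_i^{[\delta]}$. By the same lemma, the points of any two neighbouring lattices are not orthogonal, and their frames differ by the corresponding $\Gamma$. The product of these $\Gamma$ around any quadrilateral is therefore trivial. Hence the $f^{[\delta]}$ are complex isothermic nets satisfying (i) and (ii) of Def. 4.4.

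By (4.2), the conjugate of $\phi_i^\delta$ is a frame of $L_i^{\bar\delta}$. Likewise $R\circ\phi_i^\delta\circ R_P$ is a frame of $L_i^{\chi/\delta}$ at $Rf_i^{[\delta]}$. Uniqueness of frames gives both the reality and the antipodal symmetry of the box. Finally, $E(\mu)=P(\mu)$ identifies the nets adjacent to $f$.

(iii) The lattices $L_i^1$ and $L_i^\chi=R_PL_i^1$ have defect 0, and every $L_i^\delta$ is at most $N$ steps from one of them. So all defects are at most $N$.

Choose a real $\nu\ne0$ with $\chi(\nu)>0$ and $\nu a_{ij}\ne1$ on all edges. All $L_i^\delta$ agree at $\nu$, and the real null lines $\ell\perp P(\nu)$ in their common fibre form a 2-sphere. The null vector of Lemma 2.5 is not a multiple of $P(\nu)$, so it is orthogonal to at most a circle of these lines. There are only countably many lattices $L_i^\delta$. Hence a dense set of lines $\ell$ satisfies the condition of Lemma 2.5 for all of them at once.

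Replace every $L_i^\delta$ by its $\nu$-neighbour along such an $\ell$. The new $L_i$ have defect 0, so by Lemma 2.4 they belong to a real Darboux transform $\hat f$. Since $\ell\perp P(\nu)$, they contain $P$, and $\hat f$ is a Bäcklund transform. As $\chi(\nu)\neq0$, the quantity $P$ still has no zeros. The new $L_i^\delta$ are the lattices associated with $(\hat f,P)$. Positive defects have decreased and zero defects remain zero, so $N$ such steps suffice.

For the last claim, perform the steps in pairs with the same $\nu$. In the second step of each pair, choose $\ell$ close to the line that undoes the first step. The resulting net is as close to $f$ as we wish on any finite set of vertices. ◁

To apply the theorem to a net of type $N$, take a normalized $P$ of least degree. If $|P(0)|^2=0$, pass first to a Calapso transform. By [4, Thm. 3.13], this preserves the type and replaces $\chi(\lambda)$ by $\chi(\lambda+\nu)$.

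The quantity $P$ has no zeros unless $\chi$ has a multiple root at some $1/a_{ij}$, since any other zero would occur at all vertices and could be divided out. Even this exception is absent on $\mathbb Z^2$ when the labels are constant in each direction and opposite neighbours of each vertex are distinct. In that case, by (3.1), $P_i(1/a_{ij})$ is orthogonal to two distinct points, so it is either spacelike at all vertices or zero at all vertices.

## 5. Discrete cmc nets in space forms

A net is *cmc* if it has type at most 1 [4, Def. 5.1]. A normalized linear conserved quantity $P$ determines the mean curvature $H$ and the ambient curvature $\kappa$ through
$$|P|^2=\lambda^2-2H\lambda-\kappa .$$

### 5.1. Antipodal Darboux transforms

For $N=1$, one antipodal pair suffices and regularity becomes explicit. The next theorem extends [4, Thm. 4.11] to every value of $H^2+\kappa$ and drops its assumption on the edge circles.

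**Thm. 5.1.** *Let $f$ be an isothermic net that is not contained in a circle and has no vertex on the infinity boundary $Q^\perp$. Let $H,\kappa\in\mathbb R$ with $\kappa\ne0$, and put $\mu_\pm=H\pm\sqrt{H^2+\kappa}$. The following are equivalent.*

(i) *The net has a normalized linear conserved quantity with constant term in $\mathbb RQ$, mean curvature $H$ and ambient curvature $\kappa$.*

(ii) *The net has Darboux transforms $f^\pm$ with parameters $\mu_\pm$ and $f^-=Rf^+$, which are real if $H^2+\kappa\ge0$ and complex conjugate if $H^2+\kappa<0$.*

*Proof.* Assume (i). For any lift $F_i$ of $f_i$ we have $\langle P_i(\lambda),F_i\rangle=\langle P(0),F_i\rangle\ne0$. So $P$ has no zeros, and $(f,P)$ is regular by Lemma 2.4 and (4.2). Now Thm. 4.5 gives (ii).

Assume (ii). Then $f,f^+,Rf$ is a Darboux chain with parameters $\mu_+,\mu_-$. Form $G$ as in (4.1). Its part of grade 3 is $\lambda T$, where $T$ is parallel and independent of $\lambda$, hence constant on $M$.

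The bivector $\omega T$ thus defines a skew endomorphism $B$ that commutes with every $\Gamma_{ij}$. So each $f_i$ is an eigenline of $B$. The eigenvalues at two distinct points add up to zero, and there are at least three distinct points. Hence all these eigenvalues vanish. Since $f$ does not lie in a circle, $\dim\ker B\ge4$, which forces $B=0$. Therefore $\tilde G=G$, and $G$ is a complex conserved quantity by Thm. 4.2.

The formula for $\gamma^0$ gives $F^+G(\mu_+)=0=G(\mu_-)F^-$ for lifts $F^\pm$ of $f^\pm$. That is,
$$G(\mu_\pm)\in f^\pm.\tag{5.1}$$
If $f^\pm$ are real, then so is $G$. If they are conjugate, then $\bar G$ also satisfies (5.1). In that case $G-\bar G=\lambda X$, where $X$ is constant and lies in every $f_i^+$. So $X=0$, and again $G$ is real. Rescaling gives $|P|^2=(\lambda-\mu_+)(\lambda-\mu_-)$, which is (i). ◁

Equation (5.1) also shows that regularity cannot be omitted from Thm. 4.5 (ii). By Cor. 3.3 there is a net with $\mathcal P=\mathbb R[\lambda]P$ and $P=\lambda e_1+e_2$ at $x_0$. An antipodal box for $\lambda^2+1$ would have $G\in\mathbb RP$. Its net $f^+=\mathbb CP(\sqrt{-1})$ would then be orthogonal to $f$ at $x_0$, contrary to Def. 2.1.

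### 5.2. Uniqueness and existence questions

For $N=1$, Thm. 3.4 gives the following.

**Cor. 5.2.** *For any labelling, all isothermic $p\times q$-nets are cmc if and only if $p+q\le8$, and a generic one is cmc if and only if $p+q\le10$. A generic $5\times5$-net has exactly one normalized linear conserved quantity, up to sign.*

The example in [4, Sect. 5.1] of a net that is cmc in several space forms is a strip of width three. We conclude by showing that this anomaly does not come from the width of the strip.

**Thm. 5.3.** *For every labelling of $\mathbb Z^2$ there is a non-spherical isothermic net that is minimal in space forms of all curvatures $\kappa\le0$, with the same contact elements in each of them.*

*Proof.* Take $S^1=\lambda e_1+F'$ and $S^2=e_2+F'$. Their weights are $1$ and $\frac12$, and their Gram matrix $\operatorname{diag}(\lambda^2,1)$ is positive definite for all real $\lambda\ne0$. Cor. 3.3 gives a net with $\mathcal P=\mathcal S$.

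The only constant vectors in $\mathcal S$ are the multiples of $S^2$, and $S^2\not\perp x_0$. So $\mathcal P_0=0$, and the net is not spherical.

For every $c\in\mathbb R$, the conserved quantity $S^1+cS^2$ is linear and normalized, with squared length $\lambda^2+c^2$. Thus $H=0$ and $\kappa=-c^2$. Since $S^2$ has weight $\frac12$, its $\lambda$-coefficient lies in $f$ at every vertex. The contact elements $Z+f$ therefore do not depend on $c$. ◁
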